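\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\mass}{\mathbf{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
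\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Sharp Thresholds in Rough Geometric Integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine exactly when the distributional $k$-forms of Chandra and Singh can be pulled back by H\"older maps and when they can be multiplied, and we find the optimal regularity of the result. In particular, for all positive exponents their spaces are preserved by Lipschitz maps. The proofs rest on an analogue of Wolfe's representation theorem, which also connects these forms with Bouafia's fractional charges.
\end{abstract}

\tableofcontents

\section{Introduction}

Chandra and Singh \cite{CS24} introduced Banach spaces $\Omega^k_{\alpha,\beta}$ of rough differential forms on $\R^d$. Such a form is an additive function of oriented $k$-simplices. The exponent $\alpha$ controls its size and $\beta$ controls that of its exterior derivative. The theory passes to manifolds through a pullback theorem \cite[Thm.~5.1]{CS24}: if $F\in C^{1,\eta}$, $\alpha>1/(1+\eta)$ and $\beta>0$, then
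\[
F^*:\Omega^k_{\alpha,\beta}\to\Omega^k_{\alpha,\,\beta\wedge(\alpha(1+\eta)-1)}
\]
is bounded. This leaves out $\alpha\le 1/2$ even for smooth maps, and it may lose regularity.

In this article we solve the pullback problem for all exponents, and we do the same for the wedge product. The idea is to realise each rough form as the boundary value of a smooth form on a half-space, where both operations are classical.

\subsection{Main results}

Let $1\le k\le d$, $\alpha\in(0,1]$ and $\beta\in[0,1]\cup\{\infty\}$, with $\beta=\infty$ if $k=d$. We prove the following.
\begin{itemize}
\item \emph{Pullback} (Theorem~\ref{thm:pullback}). For $\theta\in(0,1]$, pullback by $C^\theta$ maps extends continuously to $\Omega^k_{\alpha,\beta}$ if and only if
\begin{equation}\label{eq:exponents}
\alpha':=\theta(k-1+\alpha)-(k-1)>0\qquad\text{and}\qquad\beta':=\theta(k+\beta)-k>0 .
\end{equation}
It then takes values in $\Omega^k_{\alpha',\beta'}$, and both exponents are optimal. Thus Lipschitz maps preserve $\Omega^k_{\alpha,\beta}$ for all $\alpha,\beta>0$, and Stokes' theorem holds on Lipschitz manifolds.
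\item \emph{Products} (Theorem~\ref{thm:wedge}). For positive exponents, the wedge product extends continuously to $\Omega^{k_1}_{\alpha_1,\beta_1}\times\Omega^{k_2}_{\alpha_2,\beta_2}$ if and only if each of $\alpha_1+\alpha_2$, $\alpha_1+\beta_2$ and $\alpha_2+\beta_1$ exceeds $1$. Again we find the optimal target space.
\item \emph{Representation} (Theorem~\ref{thm:wolfe}). For $\beta>0$, the space $\Omega^k_{\alpha,\beta}$ is isomorphic to the space of distributional forms $u\in\cC^{\alpha-1}$ with $du\in\cC^{\beta-1}$.
\item \emph{Duality} (Theorems~\ref{thm:charges} and~\ref{thm:duality}). On a convex body, $\Omega^k_{\alpha,\alpha}$ is Bouafia's space of $\alpha$-fractional charges. For $\alpha,\beta\in(0,1)$, the flat norm of \cite{CS24} on integer chains is equivalent to the dual norm of $\Omega^k_{\alpha,\beta}$.
\item \emph{Random forms} (Proposition~\ref{prop:kolmogorov}). A Kolmogorov criterion with $q$ moments holds with the optimal loss $d/q$ in each exponent.
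\end{itemize}

\subsection{Relationship to past work}

\begin{itemize}
\item Besides the pullback theorem, \cite{CS24} constructs products with $f$ and with $df$ for H\"older functions $f$, and maps $\Omega^k_{\alpha,\beta}$ into $\cC^{\alpha-1}$, identifying the image when $k=d$. Remark~4.5 there asks what regularity a general wedge product requires. Theorem~\ref{thm:wedge} answers this within the scale $\Omega^k_{\alpha,\beta}$.

\item The closest other work is Bouafia's one-parameter theory of fractional charges and currents \cite{Bou24,Bou25}, surveyed in \cite{Bou26}. He multiplies charges whose exponents sum to more than $1$. He also pushes currents forward by Lipschitz and H\"older maps, with a better threshold in top dimension. In \cite[Sec.~1.5]{Bou25} he leaves open how his chains and cochains are connected with those of \cite{CS24}, and Section~\ref{sec:charges} answers this.

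Once the spaces are identified, his product is the case $\alpha_i=\beta_i$ of Theorem~\ref{thm:wedge}(i). The dual of his pushforward in middle dimension maps $\Omega^k_{\gamma,\gamma}$ to $\Omega^k_{\gamma',\gamma'}$, where $\gamma'=\theta(k+\gamma)-k>0$. Even in this diagonal case, \eqref{eq:exponents} raises the first exponent to $\gamma'+1-\theta$. Off the diagonal the range is larger. For example, on $\Omega^1_{\alpha,1}$ we need only $\theta>1/2$, whereas taking $\gamma=\alpha$ would require $\theta>1/(1+\alpha)$.

\item For $\alpha=\beta=1$, Theorem~\ref{thm:wolfe} is Wolfe's theorem on flat cochains \cite{Whi57}. Its counterpart for continuous forms is due to De~Pauw, Moonens and Pfeffer \cite{DMP09}. Integrals and pullbacks of forms with H\"older coefficients are studied in \cite{Zus11,Zus19,HMS25,Jaf25}.
\end{itemize}

Several techniques are borrowed. Extension to a half-space was used for Jacobians by Brezis and Nguyen \cite{BN11}, and for H\"older pullbacks by Haj\l asz, Mirra and Schikorra \cite{HMS25}. Averaging a cochain over translations, and recovering multilinearity from the boundary relation, go back to Whitney \cite{Whi57}. Our counterexamples build on the lacunary ones of Young \cite{You36} and Z\"ust \cite{Zus11}. The multiscale deformation in Section~\ref{sec:charges} is modelled on an argument of Guth and R.~Young, see \cite{You18}.

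\subsection{Outline of the article}

Section~\ref{sec:prelim} recalls the spaces and proves a trace lemma. Section~\ref{sec:rep} shows that every rough form with $\beta>0$ is a trace. Sections~\ref{sec:wedge} and~\ref{sec:pullback} deduce the product and the pullback. Section~\ref{sec:charges} treats charges and duality, and Section~\ref{sec:random} treats random forms. The examples proving sharpness are collected in Section~\ref{sec:counter}.

\paragraph{Notation:}
Constants implicit in $\lesssim$ and $\asymp$ may depend on dimensions, on exponents and on a fixed convex body, that is, a compact convex set with non-empty interior. We write $C^\gamma$ for bounded $\gamma$-H\"older functions or forms, where $\gamma=1$ means Lipschitz. For maps between Euclidean spaces, $F\in C^\theta$ only means that
$[F]_\theta:=\sup_{0<|x-y|\le1}|F(x)-F(y)|/|x-y|^\theta$ is finite.

We set $\psi^t_x=t^{-d}\psi((\cdot-x)/t)$. We fix an even smooth probability density $\phi$ supported in the unit ball, and write $F_t=F*\phi^t_0$. For $\gamma\in(0,1]$, the space $\cC^{\gamma-1}$ consists of the distributions $u$ with $|\langle u,\psi^t_x\rangle|\lesssim t^{\gamma-1}$, uniformly over $x$, over $t\in(0,1]$ and over smooth $\psi$ supported in the unit ball with $|\psi|+|D\psi|\le1$. This is $B^{\gamma-1}_{\infty,\infty}$ for $\gamma<1$ and $L^\infty$ for $\gamma=1$. A bound with exponent $\infty$ means that the quantity in question vanishes.

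\section{Preliminary notions}\label{sec:prelim}

\subsection{Simplices, chains and forms}

Let $\cX^k$ be the group of integer combinations of oriented $k$-simplices, modulo subdivision and reversal of orientation. We regard its elements as polyhedral currents, degenerate simplices being zero. Following \cite{Fed69}, $\M$ denotes mass and $\N(T)=\M(T)+\M(\partial T)$. A normal current is a compactly supported current with $\N(T)<\infty$.

For a simplex $\sigma$ of dimension $k\ge1$, let $h_\sigma$ be its least height and $b_\sigma$ the volume of its largest facet. For $\alpha\in(0,1]$ set $\mass_\alpha(\sigma)=b_\sigma h_\sigma^\alpha$. Since $b_\sigma h_\sigma=k\M(\sigma)$,
\begin{equation}\label{eq:mass}
\mass_\alpha(\sigma)\asymp h_\sigma^\alpha\M(\partial\sigma)\asymp h_\sigma^{\alpha-1}\M(\sigma)\asymp\M(\sigma)^\alpha\M(\partial\sigma)^{1-\alpha}.
\end{equation}
The height $h_\sigma$ is at most the length of any edge, so $\mass_\alpha(\sigma)\le\diam(\sigma)^{k-1+\alpha}$. We also set $\mass_0=1$, and $\mass_\alpha=1$ on points.

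\begin{definition}[\cite{CS24}]\label{def:forms}
Let $A$ be an additive real function on the $k$-chains in $K\subset\R^d$, Borel in the vertices of a simplex, and let $dA(\omega)=A(\partial\omega)$. Set
\[
\|A\|_\alpha=\sup_{\sigma\subset K,\ \diam(\sigma)\le1}\frac{|A(\sigma)|}{\mass_\alpha(\sigma)},\qquad
\|A\|_{\alpha,\beta}=\|A\|_\alpha+\|dA\|_\beta .
\]
The space $\Omega^k_{\alpha,\beta}(K)$ consists of those $A$ for which this norm is finite. We omit $K$ when it is the whole space.
\end{definition}

Unless stated otherwise, $\alpha\in(0,1]$ and $\beta\in(0,1]\cup\{\infty\}$. The space does not depend on $\alpha$ when $k=0$, nor on $\beta$ when $k=d$. In the hypotheses of our theorems we then take $\alpha=1$, respectively $\beta=\infty$. By subdivision and the last expression in \eqref{eq:mass}, the bounds extend to simplices of diameter at most $R$, with a constant depending on $R$.

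\begin{lemma}\label{lem:prism}
Let $K$ be convex and $A\in\Omega^k_{\alpha,\beta}(K)$. If $\sigma=[v_0,\dots,v_k]$ and $\sigma'=[v_0',\dots,v_k']$ lie in $K$, have diameter at most $R$, and $|v_i-v_i'|\le\delta\le1$, then
$|A(\sigma)-A(\sigma')|\lesssim_R\|A\|_{\alpha,\beta}\,\delta^{\alpha\wedge\beta}$.
\end{lemma}
\begin{proof}
Let $H\sigma=\sum_i(-1)^i[v_0,\dots,v_i,v_i',\dots,v_k']$, and define $H$ on faces by the same formula. Then
\begin{equation}\label{eq:prism}
\sigma'-\sigma=\partial H\sigma+H\partial\sigma .
\end{equation}
Every simplex in $H\sigma$ or $H\partial\sigma$ has an edge of length at most $\delta$, hence least height at most $\delta$.
\end{proof}

The proof does not use measurability, which is therefore automatic when $\beta>0$.

\begin{definition}\label{def:weak}
We write $A_n\wto A$ in $\Omega^k_{\alpha,\beta}$ if $\|A_n\|_{\alpha,\beta}$ is bounded and $A_n(\sigma)\to A(\sigma)$ for every $\sigma$. We write $F_n\wto F$ in $C^\theta$ if $[F_n]_\theta$ is bounded and $F_n\to F$ locally uniformly. An operation is \emph{weakly continuous} if it preserves these convergences.
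\end{definition}

\subsection{Traces of forms on a half-space}

Let $\HH=\R^d\times(0,1]$. For a smooth $k$-form $U$ on $\HH$, let $U_t$ be its restriction to $\R^d\times\{t\}$, and set
\[
\|U\|_{\cE^\alpha}=\sup_{(x,t)\in\HH}t^{1-\alpha}|U(x,t)| .
\]
Let $\cE^k_{\alpha,\beta}$ be the space of those $U$ for which $\|U\|_{\cE^\alpha}+\|dU\|_{\cE^\beta}$ is finite.

\begin{lemma}\label{lem:trace}
For $U\in\cE^k_{\alpha,\beta}$ and every normal current $T$, the limit $\Tr U(T)=\lim_{t\to0}\int_TU_t$ exists, and
\begin{equation}\label{eq:trace}
\Big|\Tr U(T)-\int_TU_t\Big|\lesssim t^\alpha\|U\|_{\cE^\alpha}\M(\partial T)+t^\beta\|dU\|_{\cE^\beta}\M(T).
\end{equation}
Moreover $d\Tr U=\Tr dU$, and $\Tr U\in\Omega^k_{\alpha,\beta}$ with
\[
\|\Tr U\|_\alpha\lesssim\|U\|_{\cE^\alpha}+\|dU\|_{\cE^\beta},\qquad\|d\Tr U\|_\beta\lesssim\|dU\|_{\cE^\beta}.
\]
If $U_n$ is bounded in $\cE^k_{\alpha,\beta}$ and converges pointwise to $U$, then $\Tr U_n(T)\to\Tr U(T)$.
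\end{lemma}
\begin{proof}
Cartan's formula reads
\begin{equation}\label{eq:cartan}
\partial_tU_t=d(\iota_{\partial_t}U)_t+(\iota_{\partial_t}dU)_t .
\end{equation}
Pair it with $T$ and integrate in $t$. Since $t^{\alpha-1}$ and $t^{\beta-1}$ are integrable at $0$, this gives the limit and \eqref{eq:trace}. Clearly $\Tr U(\partial T)=\Tr dU(T)$.

For a simplex of diameter at most $1$, take $t=h_\sigma$, or $t=1$ if $k=0$. Then $|\int_\sigma U_t|\lesssim\|U\|_{\cE^\alpha}h_\sigma^{\alpha-1}\M(\sigma)$, so \eqref{eq:trace} and \eqref{eq:mass} give the bound on $\|\Tr U\|_\alpha$. The same argument applied to the closed form $dU$ gives the bound on $\|d\Tr U\|_\beta$. The last claim follows from \eqref{eq:trace} and dominated convergence at a fixed $t$.
\end{proof}

The estimates in this proof involve $U$ only above the support of $T$.

\section{Representation by distributions}\label{sec:rep}

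For a smooth $k$-form $u$ on $\R^d$ let $Eu=\int\phi(v)\Psi_v^*u\,dv$, where $\Psi_v(x,t)=x+tv$. This is a form on $\HH$, and $dEu=E\,du$. Explicitly,
\begin{equation}\label{eq:E}
Eu(x,t)=\langle u,\phi^t_x\rangle+dt\wedge\sum_{i=1}^d\iota_{e_i}\langle u,(v_i\phi)^t_x\rangle ,
\end{equation}
where the pairings are taken coefficient by coefficient. This formula defines a smooth form $Eu$ for every distributional form $u$, and $dEu=E\,du$ persists by mollification. Differentiating the test functions shows that
\begin{equation}\label{eq:Ebound}
|D^jEu(x,t)|\lesssim_j t^{\alpha-1-j}\|u\|_{\cC^{\alpha-1}},\qquad j\ge0 .
\end{equation}

\begin{theorem}\label{thm:wolfe}
There is an isomorphism of Banach spaces
\[
\pi:\Omega^k_{\alpha,\beta}\to\{u\in\cC^{\alpha-1}:du\in\cC^{\beta-1}\}
\]
which commutes with $d$ and is the identity on smooth forms. Its inverse is $\Tr\circ E$.

If $k\ge1$ and $\alpha,\beta<1$, then $\Omega^k_{\alpha,\beta}$ consists exactly of the sums $dB+C$ of forms $B\in C^\alpha$ and $C\in C^\beta$.
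\end{theorem}

The main step is to show that averaging a cochain over translations produces a differential form. We need a local version of this.

\begin{lemma}\label{lem:density}
Let $K$ be $\R^d$ or a convex body, let $O$ be its interior, and let $A\in\Omega^k_{\alpha,\beta}(K)$. There is a unique distributional $k$-form $\pi A$ on $O$ such that
\begin{equation}\label{eq:pi}
\int\psi(y)A(\sigma+y)\,dy=\int_\sigma\big(x\mapsto\langle\pi A,\psi(\cdot-x)\rangle\big)
\end{equation}
whenever $\psi\in C_c^\infty(O)$ and $\sigma+\supp\psi\subset O$. It satisfies $d\pi A=\pi\,dA$, and for $0<t\le1\wedge\dist(\supp\psi,O^c)$,
\begin{equation}\label{eq:pibound}
|\langle\pi A,\psi\rangle|\lesssim\|A\|_\alpha\big(t^{\alpha-1}\|\psi\|_{L^1}+t^\alpha\|D\psi\|_{L^1}\big).
\end{equation}
\end{lemma}
\begin{proof}
Uniqueness is clear. Once $\pi$ is constructed in all degrees, $d\pi A=\pi\,dA$ follows by applying \eqref{eq:pi} to a boundary. For $k=0$ take $\pi A=A$, so let $k\ge1$.

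\emph{Cubes.} Let $Q$ be an oriented unit $k$-cube with a vertex at $0$. For dyadic $r\le t/\sqrt k$, set $g_r(y)=r^{-k}A(y+rQ)$, so that $|g_r|\lesssim\|A\|_\alpha r^{\alpha-1}$. Additivity gives $g_{2r}(y)=2^{-k}\sum_eg_r(y+re)$, where $e$ runs over the vertices of $Q$. Moving the translations onto $\psi$, we get
\[
\Big|\int\psi\,(g_{2r}-g_r)\Big|\lesssim\|A\|_\alpha r^{\alpha-1}\max_e\|\psi(\cdot-re)-\psi\|_{L^1}\lesssim\|A\|_\alpha r^\alpha\|D\psi\|_{L^1}.
\]
Hence $\int\psi g_r$ converges to a limit $a(\psi,Q)$, with error $O(r^\alpha\|A\|_\alpha\|D\psi\|_{L^1})$. Taking $r\asymp t$ bounds $|a(\psi,Q)|$ by the right-hand side of \eqref{eq:pibound}. In particular, $x\mapsto a(\psi(\cdot-x),Q)$ is continuous.

\emph{Simplices.} Let $\sigma$ be parallel to $Q$ and equally oriented, and tile its plane by translates of $rQ$. A cube $x+rQ\subset\sigma$ contributes $r^k(a(\psi(\cdot-x),Q)+O(r^\alpha))$ to the left-hand side of \eqref{eq:pi}. The rest of $\sigma$ splits into $O(r^{1-k})$ simplices of diameter $O(r)$, which contribute $O(r^\alpha)$ in total. Letting $r\to0$ gives
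\begin{equation}\label{eq:densityformula}
\int\psi(y)A(\sigma+y)\,dy=\int_\sigma a(\psi(\cdot-x),Q)\,d\mathcal H^k(x).
\end{equation}

\emph{Multilinearity.} By \eqref{eq:densityformula}, for every simplex $\sigma$, with $Q$ chosen as above,
\[
X(\sigma):=\lim_{r\to0}r^{-k}\int\psi(y)A(r\sigma+y)\,dy=a(\psi,Q)\M(\sigma).
\]
Thus $X$ is additive and invariant under translations. It vanishes on boundaries, because $A(\partial(r\omega)+y)=O(r^{k+\beta})$ and $\beta>0$.

Let $\xi(v_1,\dots,v_k)$ be the value of $X$ on the oriented parallelepiped spanned by $v_1,\dots,v_k$. This function is alternating, and homogeneous in each variable. Apply $X$ to the boundary of the prism obtained by adding the triangle $[0,v,v+v']$ to the parallelepiped spanned by $v_2,\dots,v_k$. The faces containing a translate of the triangle cancel in pairs. The three remaining faces give
\[
\xi(v,v_2,\dots,v_k)+\xi(v',v_2,\dots,v_k)-\xi(v+v',v_2,\dots,v_k)=0 .
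\]
So $\xi$ is a $k$-covector, and its value on $Q$ is $a(\psi,Q)$. Setting $\langle\pi A,\psi\rangle=\xi$ gives \eqref{eq:pi} and \eqref{eq:pibound}.
\end{proof}

From now on we write $EA=E\pi A$ and $A_t=(EA)_t$. By \eqref{eq:pi},
\begin{equation}\label{eq:At}
\int_\sigma A_t=\int\phi(v)A(\sigma+tv)\,dv .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:wolfe}]
Applying \eqref{eq:pibound} to $A$ and $dA$, with the test function $\psi^t_x$, shows that $\pi$ is bounded. By \eqref{eq:Ebound} and Lemma~\ref{lem:trace}, $\Tr\circ E$ is bounded in the other direction. Formula \eqref{eq:At} and Lemma~\ref{lem:prism} give $\Tr EA=A$.

Conversely, let $u\in\cC^{\alpha-1}$ with $du\in\cC^{\beta-1}$. The smooth forms $(Eu)_t$ converge to $u$ as distributions. By \eqref{eq:trace}, their integrals over $\sigma+y$ converge to $\Tr Eu(\sigma+y)$ uniformly in $y$. Passing to the limit in \eqref{eq:pi} gives $\pi\Tr Eu=u$.

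For the last claim, integrate \eqref{eq:cartan} to obtain $A=dB+C$ with
\[
B=-\int_0^1(\iota_{\partial_t}EA)_t\,dt,\qquad C=(EA)_1-\int_0^1(\iota_{\partial_t}E\,dA)_t\,dt .
\]
The first integrand is $O(t^{\alpha-1})$ and has gradient $O(t^{\alpha-2})$. Splitting the integral at $t=|x-y|$ shows that $B\in C^\alpha$, and likewise $C\in C^\beta$. For the converse, the derivatives of a $C^\gamma$ function lie in $\cC^{\gamma-1}$. So the first part of the theorem gives, for any form $B\in C^\gamma$,
\begin{equation}\label{eq:holderforms}
\|B\|_{1,\gamma}+\|dB\|_{\gamma,\infty}\lesssim\|B\|_{C^\gamma},\qquad\gamma\in(0,1]. \qedhere
\end{equation}
\end{proof}

\begin{remark}
Some control of $dA$ is necessary for $\pi$ to be injective when $k<d$. The cochain which measures signed volume inside one fixed $k$-plane, and vanishes on all other simplices, lies in $\Omega^k_{1,0}$. All its averages over translations vanish.
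\end{remark}

We extend $A\in\Omega^k_{\alpha,\beta}$ to normal currents by $A(T)=\Tr EA(T)$. Then $dA(T)=A(\partial T)$, and for smooth $A$ this is the usual pairing.

\begin{corollary}\label{cor:weak}
We have $\|A_t\|_{\alpha,\beta}\le\|A\|_{\alpha,\beta}$, and $A_t\wto A$ as $t\to0$. If $A_n\wto A$ in $\Omega^k_{\alpha,\beta}$, then $EA_n\to EA$ locally uniformly on $\HH$, and $A_n(T)\to A(T)$ for every normal current $T$.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:At}. For fixed $\psi$, the forms $x\mapsto\langle\pi A_n,\psi(\cdot-x)\rangle$ are uniformly Lipschitz by \eqref{eq:pibound}. Their integrals over each simplex converge, by \eqref{eq:pi} and dominated convergence. Hence $\pi A_n\to\pi A$ as distributions. We conclude by \eqref{eq:E}, \eqref{eq:Ebound} and Lemma~\ref{lem:trace}.
\end{proof}

\begin{prop}\label{prop:extension}
For a convex body $K$, the restriction map $\Omega^k_{\alpha,\beta}\to\Omega^k_{\alpha,\beta}(K)$ has a bounded linear right inverse. If $A\in\Omega^k_{\alpha,\beta}$ vanishes on the simplices in $K$, then it vanishes on all normal currents supported in $K$.
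\end{prop}
\begin{proof}
We may assume that the closed ball $B(0,2\rho)$ lies in the interior of $K$, with $\rho\le1$. Let $p$ be the nearest point projection onto $K$, and set $\hat p(x,t)=((1-t)p_t(x),\rho t)$. This map is smooth on $\HH$ with bounded derivative. By convexity, the ball of radius $2\rho t$ about $(1-t)p_t(x)$ lies in $K$.

For $A\in\Omega^k_{\alpha,\beta}(K)$, Lemma~\ref{lem:density} therefore shows that $\hat p^*EA$ is well defined and lies in $\cE^k_{\alpha,\beta}$. Let $\bar A$ be its trace. If $\sigma$ lies in the interior of $K$, then $p_t$ is the identity on $\sigma$ for small $t$, so
\[
\bar A(\sigma)=\lim_{t\to0}\int\phi(v)A\big((1-t)\sigma+\rho tv\big)\,dv=A(\sigma).
\]
Lemma~\ref{lem:prism} extends this equality to all $\sigma\subset K$.

For the second claim, let $T_\lambda$ be the dilate of $T$ by a factor $\lambda<1$. For small $t$ the form $A_t$ vanishes on its support, so $A(T_\lambda)=0$. Since \eqref{eq:trace} is uniform in $\lambda$, we have $A(T_\lambda)\to A(T)$ as $\lambda\uparrow1$.
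\end{proof}

\section{Multiplication of rough forms}\label{sec:wedge}

\begin{theorem}\label{thm:wedge}
Consider spaces $\Omega^{k_1}_{\alpha_1,\beta_1}$ and $\Omega^{k_2}_{\alpha_2,\beta_2}$ with $k=k_1+k_2\le d$, and set
\[
\alpha=\alpha_1+\alpha_2-1,\qquad\beta=\min\{\alpha_1+\beta_2,\ \alpha_2+\beta_1\}-1 .
\]
\begin{enumerate}
\item[(i)] If $\alpha,\beta>0$, the wedge product of smooth forms has a unique weakly continuous extension $\Omega^{k_1}_{\alpha_1,\beta_1}\times\Omega^{k_2}_{\alpha_2,\beta_2}\to\Omega^k_{\alpha,\beta}$. It is bilinear, and
\[
\|A_1\wedge A_2\|_{\alpha,\beta}\lesssim\|A_1\|_{\alpha_1,\beta_1}\|A_2\|_{\alpha_2,\beta_2}.
\]
\item[(ii)] Otherwise $\int_{[0,1]^k}A_1\wedge A_2$ is unbounded over smooth forms in the two unit balls, so there is no such extension.
\item[(iii)] In (i), $\alpha$ cannot be increased. Neither can $\beta$, provided $k<d$ and $\beta<\infty$.
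\end{enumerate}
\end{theorem}
\begin{proof}
We prove (i) here, and (ii) and (iii) in Section~\ref{sec:counter}. Let both factors have norm at most $1$, and set $U=EA_1\wedge EA_2$. By \eqref{eq:Ebound} and the Leibniz rule,
\[
|U|\lesssim t^{\alpha_1+\alpha_2-2}=t^{\alpha-1},\qquad|dU|\lesssim t^{\beta_1+\alpha_2-2}+t^{\alpha_1+\beta_2-2}\lesssim t^{\beta-1}.
\]
Define $A_1\wedge A_2=\Tr U$. For smooth factors this is the classical product, as $U_t=(A_1)_t\wedge(A_2)_t$. The bound and weak continuity follow from Lemma~\ref{lem:trace} and Corollary~\ref{cor:weak}. Uniqueness holds because $(A_i)_t\wto A_i$.
\end{proof}

\begin{remark}
By approximation, associativity, graded commutativity and the Leibniz rule hold whenever all the products involved are covered by (i). Since $\Omega^0_{1,\gamma}=C^\gamma$, the case $k_1=0$ recovers the exponents of \cite[Thm.~4.1]{CS24}. Taking $A_1=df\in\Omega^1_{\gamma,\infty}$ and $A_2\in\Omega^l_{\alpha_2,\beta_2}$ gives the first exponent $\alpha_2+\gamma-1$, where \cite[Cor.~4.2]{CS24} gives $(\alpha_2+\gamma-1)\wedge\beta_2$.
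\end{remark}

\section{Pullback and Stokes' theorem}\label{sec:pullback}

\begin{theorem}\label{thm:pullback}
Let $1\le k\le m\wedge d$, let $\theta,\alpha\in(0,1]$, and let $\beta\in[0,1]\cup\{\infty\}$, with $\beta=\infty$ if $k=d$. Set
\[
\alpha'=\theta(k-1+\alpha)-(k-1),\qquad\beta'=\theta(k+\beta)-k .
\]
\begin{enumerate}
\item[(i)] If $\alpha',\beta'>0$, the pullback of smooth forms by smooth maps has a unique weakly continuous extension
\[
C^\theta(\R^m;\R^d)\times\Omega^k_{\alpha,\beta}(\R^d)\to\Omega^k_{\alpha',\beta'}(\R^m),\qquad(F,A)\mapsto F^*A .
\]
It is linear in $A$, and $\|F^*A\|_{\alpha',\beta'}\lesssim(1+[F]_\theta)^{k+1}\|A\|_{\alpha,\beta}$.
\item[(ii)] Otherwise there are smooth $F_n\wto F$ in $C^\theta$ and smooth $A_n\wto0$ in $\Omega^k_{\alpha,\beta}$ with $\int_{[0,1]^k}F_n^*A_n\ge1$, so there is no such extension. Unless $(\alpha,\beta,\theta)=(1,0,1)$, these integrals can be made to tend to infinity.
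\item[(iii)] In (i), $\alpha'$ cannot be increased. Neither can $\beta'$, provided $k<m$ and $\beta<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (ii) and (iii) are proved in Section~\ref{sec:counter}. For (i), note that $\beta'>0$ forces $\beta>0$. Let $R=[F]_\theta$, fix $\rho\in(0,1]$, and define a smooth map between half-spaces by
\[
\hat F(x,t)=\big(F_t(x),\rho t^\theta\big).
\]
The derivatives of $\phi^t_0$ in $x$ and in $t$ have integral zero, so $|D\hat F|\lesssim(R+\rho)t^{\theta-1}$. By \eqref{eq:Ebound}, the form $U=\hat F^*EA$ and its derivative $dU=\hat F^*E\,dA$ satisfy
\begin{equation}\label{eq:pullbound}
\begin{aligned}
|U|&\lesssim\big((R+\rho)t^{\theta-1}\big)^k(\rho t^\theta)^{\alpha-1}\|A\|_\alpha
&&=(R+\rho)^k\rho^{\alpha-1}\,t^{\alpha'-1}\|A\|_\alpha,\\
|dU|&\lesssim\big((R+\rho)t^{\theta-1}\big)^{k+1}(\rho t^\theta)^{\beta-1}\|dA\|_\beta
&&=(R+\rho)^{k+1}\rho^{\beta-1}\,t^{\beta'-1}\|dA\|_\beta .
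\end{aligned}
\end{equation}
Define $F^*A=\Tr U$. Lemma~\ref{lem:trace} with $\rho=1$ gives the stated bound. Since $U_t=F_t^*A_{\rho t^\theta}$, this is the classical pullback when $F$ and $A$ are smooth.

If $F_n\wto F$, then $\hat F_n\to\hat F$ locally uniformly on the half-space, together with first derivatives. If also $A_n\wto A$, then $\hat F_n^*EA_n\to U$ pointwise by Corollary~\ref{cor:weak}. So Lemma~\ref{lem:trace} gives weak continuity. Uniqueness holds because $F_t\wto F$ and $A_t\wto A$. In particular, $F^*A$ does not depend on $\rho$.
\end{proof}

The same construction in degree $0$ gives $F^*f=f\circ F$. For bounded $R=[F]_\theta$, taking $\rho=R\wedge1$ in \eqref{eq:pullbound} gives
\begin{equation}\label{eq:small}
\|F^*A\|_{\alpha'}\lesssim R^{k-1+\alpha}\|A\|_{\alpha,\beta},\qquad\|dF^*A\|_{\beta'}\lesssim R^{k+\beta}\|dA\|_\beta .
\end{equation}

\begin{prop}\label{prop:properties}
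Whenever the exponents allow all terms to be defined, the following hold.
\begin{enumerate}
\item[(a)] $dF^*A=F^*dA$, $\ (G\circ F)^*A=F^*G^*A$, and $F^*(A_1\wedge A_2)=F^*A_1\wedge F^*A_2$.
\item[(b)] If $F$ is Lipschitz, then $F^*A(T)=A(F_\#T)$ for every normal current $T$.
\item[(c)] If $F=G$ on a compact convex set $P$, then $F^*A=G^*A$ on normal currents in $P$.
\item[(d)] If $F_n\to F$ uniformly and $[F_n]_\theta$ is bounded, then $F_n^*\to F^*$ in operator norm from $\Omega^k_{\alpha,\beta}$ to $\Omega^k_{\alpha'',\beta''}$, for all $0<\alpha''<\alpha'$ and $0<\beta''<\beta'$.
\end{enumerate}
\end{prop}
\begin{proof}
The identities in (a) hold for smooth data and pass to weak limits. For smooth $A$, (b) follows from $F_t\wto F$, Corollary~\ref{cor:weak} and the definition of $F_\#T$ as the limit of $(F_t)_\#T$, see \cite[4.1.14]{Fed69}. For general $A$, use $A_t\wto A$. For (c), let $p$ be the nearest point projection onto $P$. Then $F\circ p=G\circ p$ and $p_\#T=T$, so (a) and (b) apply.

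For (d), the forms $V_n=\hat F_n^*EA-\hat F^*EA$ are bounded in $\cE^k_{\alpha',\beta'}$. By \eqref{eq:Ebound}, $V_n$ and $dV_n$ tend to zero uniformly on each set $\{t\ge t_0\}$, uniformly over $\|A\|_{\alpha,\beta}\le1$. Hence $V_n\to0$ in $\cE^k_{\alpha'',\beta''}$, with the same uniformity.
\end{proof}

On a manifold, a form of class $\Omega^k_{\alpha,\beta}$ is a compatible family of cochains in the charts, with finite norm on each convex body.

\begin{corollary}\label{cor:stokes}
For all $\alpha,\beta>0$, the space $\Omega^k_{\alpha,\beta}(M)$ is well defined on every Lipschitz manifold $M$ with boundary. If $M$ is compact, oriented and of dimension $k+1$, then every $A\in\Omega^k_{\alpha,\beta}(M)$ satisfies
\[
\int_MdA=\int_{\partial M}A .
\]
\end{corollary}
\begin{proof}
Charts take values in a closed half-space, in which convex bodies form a basis of neighbourhoods. By Proposition~\ref{prop:extension}, a form on a convex body extends to the whole space, and its action on normal currents in that body does not depend on the extension. Theorem~\ref{thm:pullback} with $\theta=1$, together with Proposition~\ref{prop:properties}(b), shows that changes of charts preserve both the class and this action.

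A Lipschitz partition of unity splits any normal current on $M$ into finitely many normal currents with small supports. So $A$ acts linearly on normal currents on $M$. Multiplying two partitions shows that the result does not depend on the choice. The identity $dA(T)=A(\partial T)$ holds in each chart, hence everywhere. Apply it to the current of integration over $M$.
\end{proof}

\subsection{Simplicial approximation}

In \cite{CS24} the pullback is a limit of sums of terms $A(F_*\tau)$, where $F_*[v_0,\dots,v_k]=[F(v_0),\dots,F(v_k)]$. We show that these sums converge throughout the range \eqref{eq:exponents}, provided that the simplices meet face to face.

\begin{prop}\label{prop:riemann}
In the setting of Theorem~\ref{thm:pullback}(i), let $\cK$ be the set of $k$-simplices of a triangulation of $\sigma$ with mesh at most $1$, oriented like $\sigma$. Let $\cK^\partial$ be the set of its $(k-1)$-faces lying in $\partial\sigma$. Then
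\[
\Big|F^*A(\sigma)-\sum_{\tau\in\cK}A(F_*\tau)\Big|\lesssim_{[F]_\theta}\|A\|_{\alpha,\beta}\Big(\sum_{\tau\in\cK}\diam(\tau)^{k+\beta'}+\sum_{\tau\in\cK^\partial}\diam(\tau)^{k-1+\alpha'}\Big).
\]
\end{prop}
\begin{proof}
Order the vertices of the triangulation. For a $j$-face $\tau$, let $\ell_\tau:\Delta^j\to\tau$ be its order-preserving affine parametrisation by the standard simplex. Let $L_\tau$ be the affine map agreeing with $F\circ\ell_\tau$ at the vertices. On $\Pi^j=[0,1]\times\Delta^j$ set
\[
G_\tau(s,x)=(1-s)L_\tau(x)+sF(\ell_\tau(x)),
\]
and extend $G_\tau$ to $\R^{j+1}$ by the nearest point projection. Then $[G_\tau]_\theta\lesssim[F]_\theta\diam(\tau)^\theta$. For an ordered $k$-simplex $\tau$ with facets $\tau_0,\dots,\tau_k$, Proposition~\ref{prop:properties}(a)--(c) gives
\[
F^*A(\tau)-A(F_*\tau)=dG_\tau^*A(\Pi^k)+\sum_{i=0}^k(-1)^iG_{\tau_i}^*A(\Pi^{k-1}).
\]
Sum over $\tau$, with the signs given by the orientation of $\sigma$. The interior facets cancel, and \eqref{eq:small} bounds the remaining terms.
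\end{proof}

\begin{remark}
The edgewise subdivision \cite{EG00} triangulates $\sigma$ by $n^k$ simplices of diameter $O(1/n)$, and the error is then $O(n^{-\alpha'}+n^{-\beta'})$. So our pullback agrees with that of \cite{CS24} wherever the latter is defined. The threshold $\alpha>1/2$ there comes from estimating the interior facets one at a time.
\end{remark}

\section{Fractional charges and currents}\label{sec:charges}

Let $\F(T)$ be the supremum of $\int_TU$ over smooth forms with $|U|,|dU|\le1$. Following \cite{Bou24,Bou25}, an \emph{$\alpha$-fractional $k$-charge} on $K$ is a linear functional $A$ on the normal $k$-currents in $K$ such that
\begin{equation}\label{eq:charge}
|A(T)|\le C\,\N(T)^{1-\alpha}\F(T)^\alpha .
\end{equation}
The norm of $A$ is the least such $C$.

\begin{theorem}\label{thm:charges}
Let $K$ be a convex body and $\alpha\in(0,1]$. Restriction to simplices is an isomorphism from the $\alpha$-fractional $k$-charges on $K$ onto $\Omega^k_{\alpha,\alpha}(K)$.
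\end{theorem}
\begin{proof}
For simplices of diameter at most $1$, \eqref{eq:mass} gives
\begin{equation}\label{eq:NF}
\N(\sigma)^{1-\alpha}\F(\sigma)^\alpha\lesssim\mass_\alpha(\sigma),\qquad\N(\partial\omega)^{1-\alpha}\F(\partial\omega)^\alpha\lesssim\mass_\alpha(\omega),
\end{equation}
so restriction is bounded. Every normal current in $K$ is an $\F$-limit of real polyhedral chains in $K$ with bounded $\N$: dilate it into the interior and apply the deformation theorem \cite[4.2.9]{Fed69}. Hence restriction is injective.

Finally, extend $A\in\Omega^k_{\alpha,\alpha}(K)$ by Proposition~\ref{prop:extension}. By \eqref{eq:trace} and \eqref{eq:Ebound},
\[
|A(T)|\lesssim\|A\|_{\alpha,\alpha}\big(t^{\alpha-1}\F(T)+t^\alpha\N(T)\big),\qquad t\in(0,1].
\]
Taking $t=\F(T)/\N(T)$ gives \eqref{eq:charge}.
\end{proof}

We turn to chains. For $X\in\cX^k$, let $|X|_\alpha$ be the infimum of $\sum_j|c_j|\mass_\alpha(\sigma_j)$ over decompositions $X=\sum_jc_j\sigma_j$ with $c_j\in\Z$ and $\diam(\sigma_j)\le1$. The space $\mathcal B^k_{\alpha,\beta}$ of \cite{CS24} is the completion of $\cX^k$ under
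\[
|X|_{(\alpha,\beta)}=\inf_{Z\in\cX^{k+1}}\big(|X-\partial Z|_\alpha+|Z|_\beta\big).
\]
Bouafia's norm $\F^\alpha(T)$ is the infimum of $\sum_j\N(T_j)^{1-\alpha}\F(T_j)^\alpha$ over $\F$-convergent series $T=\sum_jT_j$ of normal currents supported in a common compact set. The first norm allows only integer coefficients, so the following does not reduce to the Hahn--Banach theorem.

\begin{theorem}\label{thm:duality}
Let $1\le k\le d$ and $\alpha,\beta\in(0,1)$. Uniformly over $X\in\cX^k$,
\[
|X|_{(\alpha,\beta)}\asymp\sup\{A(X):\|A\|_{\alpha,\beta}\le1\},\qquad|X|_{(\alpha,\alpha)}\asymp\F^\alpha(X).
\]
Thus $\mathcal B^k_{\alpha,\beta}$ is the closure of the integer chains in the dual of $\Omega^k_{\alpha,\beta}$.
\end{theorem}
\begin{proof}
The bound $|A(X)|\le\|A\|_{\alpha,\beta}|X|_{(\alpha,\beta)}$ is immediate from the definitions. For the converse, we dominate $|X|_{(\alpha,\beta)}$ by a seminorm on real polyhedral chains.

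\emph{Projection to grids.} For $0<\eps\le2^{-n-1}$, let $\varphi_{n,\eps}:\R\to\R$ be the continuous function which equals $j2^{-n}$ on $[j2^{-n},(j+1)2^{-n}-\eps]$ for each $j\in\Z$, and is affine in between. Let $\Phi_{n,\eps}$ apply it to each coordinate of $\R^d$.

Call a real polyhedral $k$-chain $X$ \emph{generic} if no point of $\supp X$ has more than $k$ dyadic rational coordinates, and no point of $\supp\partial X$ has more than $k-1$. Almost every translate of a chain is generic. For generic $X$ and all small $\eps$, the map $\Phi_{n,\eps}$ sends $\supp X$ into the $k$-skeleton of the grid of side $2^{-n}$, and $\supp\partial X$ into the $(k-1)$-skeleton. So does the affine homotopy between two such maps. Hence
\[
P_nX:=(\Phi_{n,\eps})_\#X
\]
is a combination of $k$-cells of the grid and is independent of small $\eps$. The map $P_n$ is linear, commutes with $\partial$ and preserves integer chains. Moreover $P_n=(\Phi_{n,2^{-n-1}})_\#P_{n+1}$, since $\varphi_{n,\eps}=\varphi_{n,2^{-n-1}}\circ\varphi_{n+1,\eps}$.

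\emph{A seminorm.} Set
\[
\mu_n(X)=\int_{[0,1]^d}\M(P_n(X+v))\,dv,\qquad S(X)=\sum_{n\ge0}\big(2^{-n\beta}\mu_n(X)+2^{-n\alpha}\mu_n(\partial X)\big).
\]
The $k$-dimensional Jacobian of $\Phi_{n,\eps}$ at $x+v$ is at most $\sum_{|J|=k}\prod_{i\in J}\varphi_{n,\eps}'(x_i+v_i)$, and each product has mean $1$ in $v$. Fatou's lemma therefore gives $\mu_n(X)\lesssim\M(X)$. Since $P_nX$ is cellular, also $\mu_n(\partial X)\lesssim2^n\mu_n(X)$. For a simplex $\tau$ of diameter at most $1$ and $\gamma\in(0,1)$, it follows from \eqref{eq:mass} that
\[
\sum_{n\ge0}2^{-n\gamma}\mu_n(\partial\tau)\lesssim\M(\partial\tau)\sum_{n\ge0}2^{-n\gamma}\min\{1,2^nh_\tau\}\lesssim\mass_\gamma(\tau).
\]
Thus $S(\sigma)\lesssim\mass_\alpha(\sigma)$ and $S(\partial\omega)\lesssim\mass_\beta(\omega)$. Given $X$, the Hahn--Banach theorem provides a linear functional $A$ with $|A|\le S$ and $A(X)=S(X)$. It satisfies $\|A\|_{\alpha,\beta}\lesssim1$. It remains to show that $|X|_{(\alpha,\beta)}\lesssim S(X)$ for integer $X$.

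\emph{An integer decomposition.} Let $Y$ be an integer chain in a simplicial complex of mesh $O(2^{-n})$. Let $\Phi$ be affine on each simplex and move points by $O(2^{-n})$. Ordering the vertices and using \eqref{eq:prism}, we get
\begin{equation}\label{eq:count}
|Y-\Phi_\#Y|_{(\alpha,\beta)}\lesssim2^{-n(k+\beta)}\,\#Y+2^{-n(k-1+\alpha)}\,\#\partial Y ,
\end{equation}
where $\#$ counts simplices with absolute multiplicity.

The boxes on which $\Phi_{n,\eps}$ is affine cut a fixed simplex into $O(2^{nk})$ cells, and its boundary into $O(2^{n(k-1)})$ cells, each with boundedly many faces. Applying \eqref{eq:count} to the barycentric subdivision shows that $|X-P_nX|_{(\alpha,\beta)}\to0$ for generic $X$. Next apply \eqref{eq:count} to $Y=P_{n+1}X$ and $\Phi=\Phi_{n,2^{-n-1}}$, using the barycentric subdivision of the finer grid. This gives
\[
|P_{n+1}X-P_nX|_{(\alpha,\beta)}\lesssim2^{-n\beta}\M(P_{n+1}X)+2^{-n\alpha}\M(P_{n+1}\partial X).
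\]
Also $|P_0X|_{(\alpha,\beta)}\lesssim\M(P_0X)$. Sum these bounds for $X+v$ and integrate over $v$. As the norm is invariant under translations, $|X|_{(\alpha,\beta)}\lesssim S(X)$. This proves the first equivalence.

For the second, \eqref{eq:NF} gives $\F^\alpha(X)\lesssim|X|_{(\alpha,\alpha)}$. Conversely, if $X=\sum_jT_j$, then $A_t(X)=\sum_jA_t(T_j)$. The estimate \eqref{eq:charge} holds for $A_t$ with $C\lesssim\|A\|_{\alpha,\alpha}$. Letting $t\to0$ gives $|A(X)|\lesssim\|A\|_{\alpha,\alpha}\F^\alpha(X)$, and the first equivalence finishes the proof.
\end{proof}

\begin{remark}
The proof does not cover $\alpha=1$ or $\beta=1$. At these endpoints one meets the harder problem of comparing integral and real filling volumes, see \cite{You18} and the recent solution in \cite{Fill26}. We use neither result.
\end{remark}

\section{Application to random fields}\label{sec:random}

In \cite[Prop.~7.1]{CS24} the conclusion below is obtained for $\alpha<\tilde\alpha\wedge\tilde\beta-d(k+1)/q$ and $\beta<\tilde\beta-d(k+2)/q$.

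\begin{prop}\label{prop:kolmogorov}
Let $K$ be a convex body, $k\ge1$, $q\ge1$ and $\tilde\alpha,\tilde\beta\in(0,1]$. Let $A$ be a process indexed by the oriented $k$-simplices in $K$, for which each relation of subdivision or orientation holds almost surely. Suppose that, for simplices of diameter at most $1$,
\[
\|A(\sigma)\|_{L^q}\le\mass_{\tilde\alpha}(\sigma),\qquad\|A(\partial\omega)\|_{L^q}\le\mass_{\tilde\beta}(\omega).
\]
If $0<\alpha<\tilde\alpha-d/q$ and $0<\beta<\tilde\beta-d/q$, then $A$ has a modification in $\Omega^k_{\alpha,\beta}(K)$ with $\EE\|A\|_{\alpha,\beta}^q\lesssim1$.
\end{prop}
\begin{proof}
Lemmas~\ref{lem:prism}, \ref{lem:trace} and~\ref{lem:density} and the extension in Proposition~\ref{prop:extension} hold, with the same proofs, for cochains with values in a Banach space. So we may extend the $L^q$-valued cochain $A$ to $\R^d$ and form $U=EA$. As in \eqref{eq:Ebound},
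\[
\|D^jU(x,t)\|_{L^q}\lesssim_jt^{\tilde\alpha-1-j},\qquad\|D^jdU(x,t)\|_{L^q}\lesssim_jt^{\tilde\beta-1-j}.
\]
By Fubini's theorem and Sobolev embedding, $U$ has a smooth version. On a box of side $2^{-n-1}$ in $\R^d\times[2^{-n-1},2^{-n}]$, the rescaled Sobolev inequality gives $\EE\sup|U|^q\lesssim2^{nq(1-\tilde\alpha)}$. Since $O(2^{nd})$ such boxes cover the part above $K$,
\[
\EE\sup_{K\times(0,1]}\big(t^{1-\alpha}|U|\big)^q\lesssim\sum_{n\ge0}2^{nd}\,2^{nq(\alpha-\tilde\alpha)}\lesssim1 .
\]
The same holds for $dU$ with the exponent $\beta$. Now apply Lemma~\ref{lem:trace} pathwise above $K$. The trace is a modification of $A$, because $\int_\sigma U_t\to A(\sigma)$ in $L^q$.
\end{proof}

\begin{remark}
The loss $d/q$ cannot be reduced. Let $B$ be a compactly supported smooth $(k-1)$-form with $dB\ne0$, let $Z$ be uniform in $K$, and let $A=dB^\eps$ with $B^\eps=\eps^{\tilde\alpha-d/q}B((\cdot-Z)/\eps)$. Then
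\[
\|A(\sigma)\|_{L^q}\lesssim\min\{\eps^{\tilde\alpha-1}\M(\sigma),\ \eps^{\tilde\alpha}\M(\partial\sigma)\}\lesssim\mass_{\tilde\alpha}(\sigma),
\]
while $\|A\|_\alpha\gtrsim\eps^{\tilde\alpha-d/q-\alpha}$ with probability bounded below. For $k<d$, the $k$-forms $\eps^{\tilde\beta-d/q}C((\cdot-Z)/\eps)$ show the same for $\beta$.
\end{remark}

\section{Counterexamples}\label{sec:counter}

In this section sums over $n$ run over $\{1,2,4,\dots\}$, and $\sum^N_n$ denotes the sum of the first $N$ terms. We use the following standard fact. If $0<\theta<1$, $|u_n|\lesssim n^{-\theta}$ and $|Du_n|\lesssim n^{1-\theta}$, then $\|\sum^N_nu_n\|_{C^\theta}\lesssim1$ uniformly in $N\le\infty$. We fix a bounded smooth Lipschitz function $\chi$ on $\R$ with $\chi(0)=0$ and $\chi(1)=1$.

Z\"ust \cite{Zus11} showed that $\int h\,dg_1\wedge\dots\wedge dg_j$ is unbounded at the critical H\"older exponents. For pullbacks we need an example in which $h$ is a composition.

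\begin{lemma}\label{lem:critical}
Let $j\ge1$ and $\gamma,\theta\in(0,1]$ with $\theta(j+\gamma)\le j$. For every $N$ there are a smooth $f:\R\to\R$ and smooth $\Z^j$-periodic $g_0,\dots,g_j:\R^j\to\R$ such that
\[
\|f\|_{C^\gamma}+\sum_i\|g_i\|_{C^\theta}\lesssim1,\qquad\int_{[0,1]^j}f(g_0)\,dg_1\wedge\dots\wedge dg_j\gtrsim N .
\]
\end{lemma}
\begin{proof}
Note that $\theta<1$. Let $W_s(x)=\sum_nn^{-s}\sin(2\pi nx)$ for $0<s<1$, and $W_1(x)=\sin(2\pi x)$. Then $W_s\in C^s$, and
\begin{equation}\label{eq:weierstrass}
\int_0^1|W_s(x+\delta)-W_s(x)|\,dx\gtrsim|\delta|^s,\qquad|\delta|\le1/2 .
\end{equation}
Indeed, the integral dominates each Fourier coefficient of the increment. Take the frequency $n$ with $1/4<n|\delta|\le1/2$, or $n=1$ if $s=1$.

Let $g_0=cW_\theta(x_1)$, with $c>0$ chosen so that $|g_0|\le1/4$. For $z\in[0,1]$ let $f=W_\gamma(\cdot+z)$, and regard $h=f\circ g_0$ as a function of one variable. Set $\delta_n=1/(2n)$ and
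\[
D_n=\int_0^1|h(x)-h(x+\delta_n)|\,dx .
\]
We use \eqref{eq:weierstrass} for $W_\gamma$, then the bound $|g_0(x)-g_0(x+\delta_n)|\lesssim n^{-\theta}$, and then \eqref{eq:weierstrass} for $W_\theta$. This gives
\[
\int_0^1D_n\,dz\gtrsim\int_0^1|g_0(x)-g_0(x+\delta_n)|^\gamma\,dx
\gtrsim n^{\theta(1-\gamma)}\int_0^1|g_0(x)-g_0(x+\delta_n)|\,dx\gtrsim n^{-\theta\gamma}.
\]
Hence we can fix $z$ such that $\sum^N_nn^{\theta\gamma}D_n\gtrsim N$.

Let $s_n(x)$ be the sign of $h(x)-h(x+\delta_n)$, and let $a_n(x)=n\int_{x-\delta_n}^xs_n$. Then $a_n$ is periodic, $|a_n|\le1$, $|a_n'|\le2n$, and $\int_0^1h\,a_n'=nD_n$. Set
\[
g_1=\sum^N_nn^{-\theta}a_n(x_1)\prod_{i=2}^j\cos(2\pi nx_i),\qquad g_i=\sum^N_nn^{-\theta}\sin(2\pi nx_i)\quad(2\le i\le j).
\]
These functions are bounded in $C^\theta$, and their Jacobian is $\partial_1g_1\prod_{i\ge2}\partial_ig_i$. By orthogonality in $x_2,\dots,x_j$, and since $j(1-\theta)\ge\theta\gamma$,
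\[
\int_{[0,1]^j}h\,dg_1\wedge\dots\wedge dg_j=\pi^{j-1}\sum^N_nn^{j(1-\theta)}D_n\ge\sum^N_nn^{\theta\gamma}D_n\gtrsim N .
\]
Finally we mollify $f$, $g_0$ and $g_1$. This does not increase their norms. It changes the integral by arbitrarily little, as $h$ is continuous and $g_1,\dots,g_j$ are Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pullback}(ii)]
Write $y_0,\dots,y_{d-1}$ for the coordinates on $\R^d$. Our maps depend only on $x_1,\dots,x_k$, and their unspecified components vanish. There are three cases.

\emph{Case 1: $\beta'\le0$ and $\theta<1$.} Here $k<d$. Apply Lemma~\ref{lem:critical} with $j=k$ and $\gamma=\beta$, or with a small $\gamma>0$ if $\beta=0$. Let $F=(g_0,\dots,g_k)$ and $A=f(y_0)\,dy_1\wedge\dots\wedge dy_k$. Then $\|A\|_{\alpha,\beta}\lesssim1$ by \eqref{eq:holderforms}, and $\int_{[0,1]^k}F^*A\gtrsim N$.

\emph{Case 2: $\alpha'\le0$.} Here $k\ge2$. Apply Lemma~\ref{lem:critical} with $j=k-1$ and $\gamma=\alpha$. Let
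\[
F(x)=\chi(x_k)\,g(x_1,\dots,x_{k-1}),\qquad A=dB,\qquad B=f(y_0)\,dy_1\wedge\dots\wedge dy_{k-1},
\]
where $g=(g_0,\dots,g_{k-1})$. Then $\|A\|_{\alpha,\infty}\lesssim1$ by \eqref{eq:holderforms}. Apply Stokes' theorem on $[0,1]^k$. The side faces cancel by periodicity, and $F$ is constant on the face $x_k=0$. So $\int_{[0,1]^k}F^*A=\pm\int_{[0,1]^{k-1}}g^*B$, which has modulus $\gtrsim N$.

In both cases, multiply $A$ by $\pm N^{-1/2}$ and pass to a subsequence along which the maps converge locally uniformly. This gives the required sequences.

\emph{Case 3: $\beta=0$ and $\theta=1$.} Here $k<d$. We use the single smooth map $F(x)=(1,x_1,\dots,x_k)/|(1,x_1,\dots,x_k)|$ into the unit sphere. Let $\zeta$ be smooth and supported in $[-1,1]$, with $\zeta(0)=1$. For small $\delta$ set
\[
A^\delta=\delta^{(\alpha-1)/2}\,\zeta\big((|y|-1)/\delta\big)\,dy_1\wedge\dots\wedge dy_k .
\]
Every line meets the shell $\big||y|-1\big|\le\delta$ in a set of length $O(\sqrt\delta)$. Slicing $\sigma$ by the lines in its plane which are orthogonal to its largest facet gives
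\[
|A^\delta(\sigma)|\lesssim\delta^{(\alpha-1)/2}\,\M(\partial\sigma)\min\{h_\sigma,\sqrt\delta\}\le\M(\partial\sigma)\min\{h_\sigma^\alpha,\delta^{\alpha/2}\}.
\]
Thus $A^\delta\wto0$ in $\Omega^k_{\alpha,0}$. On the other hand, $\int_{[0,1]^k}F^*A^\delta=c\,\delta^{(\alpha-1)/2}$ with $c>0$. This tends to infinity if $\alpha<1$, and is constant if $\alpha=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pullback}(iii)]
Fix a compactly supported smooth map $G$, a compactly supported smooth $(k-1)$-form $B$ and a simplex $\sigma$ with $c=\int_\sigma G^*dB\ne0$. For $r\le1$ set $\eps=r^\theta$, $F=\eps G(\cdot/r)$ and $A=d(\eps^\alpha B(\cdot/\eps))$, where we rescale the coefficients of $B$. Then $[F]_\theta\lesssim1$ and $\|A\|_{\alpha,\infty}\lesssim1$, while
\[
F^*A(r\sigma)=c\,\eps^{k-1+\alpha}=c\,r^{k-1+\alpha'}.
\]
If $k<m$ and $\beta<\infty$, choose instead $G$, a compactly supported $k$-form $C$ and a $(k+1)$-simplex $\omega$ with $c=\int_\omega G^*dC\ne0$. Then $A=\eps^\beta C(\cdot/\eps)$ has $\|A\|_{1,\beta}\lesssim1$, and $dF^*A(r\omega)=c\,r^{k+\beta'}$.
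\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}(ii) and (iii)]
For $a,b>0$ with $a+b\le1$, let
\[
u=\sum^N_nn^{-a}\sin(2\pi nx_1),\qquad w=\sum^N_nn^{-b}\cos(2\pi nx_1).
\]
These are bounded in $C^a$ and $C^b$ respectively, and $\int_0^1u'w=\pi\sum^N_nn^{1-a-b}\ge N$.

By symmetry, we may assume in (ii) that $\alpha_1+\beta_2\le1$ or $\alpha_1+\alpha_2\le1$. In either case $\alpha_1<1$, so $k_1\ge1$. Take $a=\alpha_1$ and $A_1=du\wedge dx_2\wedge\dots\wedge dx_{k_1}$. In the first case, take $b=\beta_2$ and $A_2=w\,dx_{k_1+1}\wedge\dots\wedge dx_k$. In the second case $k_2\ge1$, and we take $b=\alpha_2$ and
\[
A_2=d\big(w\,\chi(x_{k_1+1})\big)\wedge dx_{k_1+2}\wedge\dots\wedge dx_k .
\]
The norms of $A_1$ and $A_2$ are bounded by \eqref{eq:holderforms}, and $\int_{[0,1]^k}A_1\wedge A_2=\int_0^1u'w\ge N$. Dividing both forms by $N^{1/2}$ rules out a weakly continuous extension.

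For (iii), let $A_i=\eps^{\alpha_i-1}C_i(\cdot/\eps)$. Here $C_i=1$ if $k_i=0$, and otherwise $C_i$ is the derivative of a compactly supported smooth form. These have bounded norms, and we may arrange that $c=\int_\sigma C_1\wedge C_2\ne0$. Then $(A_1\wedge A_2)(\eps\sigma)=c\,\eps^{k-1+\alpha}$.

If $k<d$ and, say, $\beta=\alpha_1+\beta_2-1<\infty$, replace $A_2$ by $\eps^{\beta_2}C(\cdot/\eps)$. Here $C$ is a compactly supported smooth $k_2$-form with $c=\int_\omega d(C_1\wedge C)\ne0$. Then $d(A_1\wedge A_2)(\eps\omega)=c\,\eps^{k+\beta}$.
\end{proof}

\appendix
\section{Symbolic Index}
\begin{center}
\begin{tabular}{lll}
\toprule
Object & Meaning & Ref.\\
\midrule
$\mass_\alpha$, $h_\sigma$ & $\alpha$-mass and least height of a simplex & Eq.~\eqref{eq:mass}\\
$\Omega^k_{\alpha,\beta}$ & rough $k$-forms & Def.~\ref{def:forms}\\
$\wto$ & weak convergence of forms or maps & Def.~\ref{def:weak}\\
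$\cE^k_{\alpha,\beta}$, $\Tr$ & smooth forms on $\HH$ and their traces & Lem.~\ref{lem:trace}\\
$E$ & extension to the half-space & Eq.~\eqref{eq:E}\\
$\pi A$ & distribution associated with $A$ & Lem.~\ref{lem:density}\\
$A_t$ & mollification of $A$ & Eq.~\eqref{eq:At}\\
$\alpha'$, $\beta'$ & exponents of a pullback & Eq.~\eqref{eq:exponents}\\
$|\cdot|_{(\alpha,\beta)}$, $\F^\alpha$ & norms on chains and on currents & Sec.~\ref{sec:charges}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
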